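\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\len}{\mathscr{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Euler--Lagrange equation\\
for principal curves with a length constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a square integrable random vector in $\R^d$, and let $f$ minimize the
mean squared distance to $X$ among open, or among closed, curves of length at most
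$L$. \citet{DF} proved that, if the minimum is positive, then $f$ has length $L$, has
finite curvature, and satisfies an Euler--Lagrange equation with a positive multiplier.
Their proof takes a limit of smoothed and penalized discrete problems.

We give a short direct proof under the same hypotheses. Once the parameter at which
$X$ projects onto the curve is held fixed, the derivative of $f$ is identified by the
equality case of the Cauchy--Schwarz inequality. The argument also shows that the
equation holds for every choice of this parameter, which may therefore be taken to be
a function of $X$.
\end{abstract}

\section{Introduction}

\subsection{Context of the problem and motivation}

This note is concerned with the solutions of the following problem:
\begin{equation}\label{eq:problem}
\text{minimize }\ \E\big[d(X,\im f)^2\big]\
\text{ over the curves $f:[0,1]\to\R^d$ of length at most $L$.}
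\end{equation}
The random vector $X$ is only assumed to be square integrable, and $d(X,\im f)$ is its
distance to the image of $f$. The problem was proposed by \citet{KKLZ}, who showed that
it always has a solution. It is an alternative to the definition of principal curves
by \citet{HS}, which asks for self-consistency: the residual, that is, $X$ minus its
projection on the curve, should have mean zero given the parameter of the projection.

The structure of the solutions is described by a theorem of \citet[Theorem 3.1]{DF}.
Suppose that the minimum in \eqref{eq:problem} is positive, and parameterize an optimal
curve $f$ at constant speed. Then its second derivative $f''$ is a finite measure, and
there are a number $\lambda>0$ and a random parameter $\hat t$, with $f(\hat t)$ a
nearest point to $X$ on the curve, such that
\begin{equation}\label{eq:intro}
\E\big[(X-f(\hat t))\,\I_{\{\hat t\in B\}}\big]=-\lambda f''(B)
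\quad\text{for all Borel sets } B\subset[0,1].
\end{equation}
From this equation they deduce, among other things, that optimal open curves in the
plane are injective.

\subsection{Description of our results}

We prove this theorem in full, for open and closed curves at once, from the definitions
and elementary integration theory. The only consequence of optimality that we use is
one quadratic inequality, \eqref{eq:basic} below. Applied to a shrunken copy of $f$
with a short segment attached, it shows that the left-hand side of \eqref{eq:intro} is
not the zero measure. Applied to convex combinations of curves, it gives an explicit
formula for $f'$, which in the open case reads
\[
\lambda f'(t)=\E\big[(X-f(\hat t))\,\I_{\{\hat t>t\}}\big].
\]
The length, the regularity, the boundary conditions and equation \eqref{eq:intro} are
all read off from this formula.

The conclusion is slightly stronger than the original one. In \citet{DF}, $\hat t$ is
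a particular limit in distribution, defined on an extension of the probability space,
and is not shown to be a function of $X$ (see their Remark 7). Here any measurable
choice of $\hat t$ will do.

\subsection{Comparison with previous results}

The only earlier proof of the theorem that we know of is that of \citet{DF}. It first
establishes the negligibility of the points with several projections, the strict
monotonicity of the minimum as a function of $L$, and the default of self-consistency.
It then smooths $X$ by Gaussian noise, replaces the curve by $n$ randomly perturbed
points, and adds a penalty that ties these points to $f$. Twelve further lemmas derive
the discrete Lagrange equations and carry them to the limit. The proof below involves
no approximating problem, no compactness argument and no Lagrange multiplier theorem,
and it needs no preliminary study of the minimum as a function of $L$.

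Several of its ingredients nevertheless come from that paper. The idea of shrinking the
curve and spending the saved length on a local addition is that of their Lemma 3.2. We
shorten its implementation: a single segment is attached, the competitor is written
down explicitly, and the resulting inequalities are summed over a partition of
$[0,1]$. The use of translations to obtain uniqueness of the projection, and the
identity \eqref{eq:lambda} for the multiplier, are also theirs. Our use of the $L^2$
norm of $f'$ is the continuous counterpart of their quadratic form of the discrete
length constraint.

Holding the projection fixed while the curve varies is a classical device, which
underlies the algorithm of \citet{HS}. When the length is penalized instead of
constrained, the multiplier is given in advance. In that setting, for compactly
supported distributions, \citet{LS} state stationarity conditions for discrete
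measures, valid for any assignment of the mass to nearest points, and obtain a
curvature bound by approximation. \citet{KS} compute the Euler--Lagrange equation for
curves assumed to be of class $C^2$.

In the average-distance problem of \citet{BOS}, curves are replaced by compact
connected sets. The left-hand side of \eqref{eq:intro} then corresponds to the
barycentre field of \citet{KHK}. \citet{OKK} adapt the argument of Delattre and Fischer
to show that this field is nonzero at a minimizer, for certain powers of the distance.
\citet{OB} gives a simpler, local argument for more general costs, assuming that the
distribution has compact support and that the balls of radius $r$ around each point
have mass $o(r)$. These two papers deal with the topology of optimal sets and do not
contain the theorem considered here. We use no result from any of the works above.

\subsection{Organization of the paper}

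Section \ref{sec:not} fixes the notation. The theorem is stated in Section
\ref{sec:statement}. Two lemmas are proved in Sections \ref{sec:basic} and
\ref{sec:default}, and the proof is completed in Section \ref{sec:proof}.

\section{Definitions and notation}\label{sec:not}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product
and norm of $\R^d$, $d\geq1$, and $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ for
those of $L^2([0,1];\R^d)$. The positive part of a real number $a$ is $a_+$.
Throughout, $X$ is a random vector in $\R^d$ with $\E[\|X\|^2]<\infty$.

A curve is a continuous map $f:[0,1]\to\R^d$. Its length $\len(f)$ is the supremum of
the lengths of the inscribed polygonal lines. We use two standard facts. A Lipschitz
curve $f$ is the integral of its almost everywhere derivative $f'$, and
$\len(f)=\int_0^1\|f'(t)\|\,dt$. A curve of finite length $\ell$ has a constant speed
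parameterization on $[0,1]$, which is $\ell$-Lipschitz and has the same image, endpoints
and length.

Fix $L>0$. In the \emph{open case}, $\C_L$ is the set of all curves with
$\len(f)\leq L$. In the \emph{closed case}, it is the set of those which also satisfy
$f(0)=f(1)$. In both cases, $\C_L$ is convex and invariant under translations. Put
\[
\Delta(f)=\E\big[d(X,\im f)^2\big],\qquad G(L)=\inf_{f\in\C_L}\Delta(f).
\]
A curve $f\in\C_L$ is \emph{optimal} if $\Delta(f)=G(L)$.

A \emph{projection index} for $f$ is a random variable $\hat t$ with values in $[0,1]$
such that
\[
\|X-f(\hat t)\|=d(X,\im f)\quad\text{a.s.}
\]
It may be defined on any probability space carrying a random vector with the law of
$X$; that vector is then also called $X$. On every such space there is a projection
index, namely $\tau(X)$, where
\[
\tau(x)=\min\{t\in[0,1]:\|x-f(t)\|=d(x,\im f)\}.
\]
Indeed, $\tau$ is Borel, because the set
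$\{\tau\leq t\}=\{x: d(x,f([0,t]))=d(x,\im f)\}$ is closed for every $t\in[0,1]$. If
$f(0)=f(1)$, then $\tau<1$ everywhere.

\section{Main result and proofs}

\subsection{Main theorem and comments}\label{sec:statement}

\begin{theo}\label{theo:main}
Let $L>0$ satisfy $G(L)>0$, and let $f\in\C_L$ be optimal. Then $\len(f)=L$. If
moreover $f$ is $L$-Lipschitz, the following statements hold.
\begin{enumerate}
\item[$(i)$] The curve $f$ has a right derivative $f'_r(t)$ at every $t\in[0,1)$ and a
left derivative $f'_\ell(t)$ at every $t\in(0,1]$. All these derivatives have norm $L$.

\item[$(ii)$] There is a unique $\R^d$-valued signed measure $f''$ on $[0,1]$ such that
\begin{itemize}
\item $f''((s,t])=f'_r(t)-f'_r(s)$ whenever $0\leq s\leq t<1$, and $f''([0,1])=0$;
\item in the open case, $f''(\{0\})=f'_r(0)$ and $f''(\{1\})=-f'_\ell(1)$;
\item in the closed case, $f''(\{1\})=0$.
\end{itemize}

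\item[$(iii)$] There is $\lambda>0$ such that, for every projection index $\hat t$
(with $\hat t<1$ in the closed case) and every bounded Borel function
$g:[0,1]\to\R^d$,
\begin{equation}\label{eq:EL}
\E\big[\langle X-f(\hat t),g(\hat t)\rangle\big]
=-\lambda\int_{[0,1]}\langle g(t),f''(dt)\rangle.
\end{equation}
In particular, this holds for $\hat t=\tau(X)$.

\item[$(iv)$] The multiplier is unique: no other value of $\lambda$ satisfies
\eqref{eq:EL} for all $g$, whichever projection index is used.
\end{enumerate}
\end{theo}

\begin{rem}
The first line of $(ii)$ determines $f''$ only up to a term $a(\delta_0-\delta_1)$,
$a\in\R^d$. For closed curves, the uniqueness of $f''$ therefore requires a convention,
which is not spelled out in \citet{DF}. Ours is to represent the point $f(0)=f(1)$ by
the parameter $0$, so that $f''(\{0\})=f'_r(0)-f'_\ell(1)$. The convention has no
bearing on $(iv)$: the proof only uses the test function $g=f$, whose integral does not
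depend on $a$.
\end{rem}

\subsection{First consequences of optimality}\label{sec:basic}

In this section and the next, $f\in\C_L$ is optimal and $L$-Lipschitz, $\hat t$ is any
projection index, and
\[
\hat X=f(\hat t),\qquad R=X-\hat X.
\]
If a random vector $Y$ takes its values in the image of a curve of $\C_L$, then
$\E[\|X-Y\|^2]\geq G(L)=\E[\|R\|^2]$. Writing $X-Y=R-(Y-\hat X)$ and expanding the
square, we get
\begin{equation}\label{eq:basic}
2\,\E\big[\langle R,Y-\hat X\rangle\big]\leq\E\big[\|Y-\hat X\|^2\big].
\end{equation}

\begin{lem}\label{lem:first}
We have
\begin{enumerate}
\item[$(a)$] $\E[\langle R,h(\hat t)\rangle]\leq\E[\langle R,f(\hat t)\rangle]$ for
every $h\in\C_L$;
\item[$(b)$] $\E[R]=0$;
\item[$(c)$] $\hat X=f(\tau(X))$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ For $\e\in(0,1)$, the curve $f+\e(h-f)$ lies in $\C_L$. Apply \eqref{eq:basic}
with $Y=\hat X+\e(h(\hat t)-\hat X)$, divide by $\e$ and let $\e\to0$.

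$(b)$ Taking $h=f+\E[R]$ in $(a)$ gives $\|\E[R]\|^2\leq0$.

$(c)$ For any event $A$, both $\hat t\,\I_A+\tau(X)\I_{A^c}$ and $\tau(X)$ are
projection indices. Applying $(b)$ to each and subtracting gives
$\E[(\hat X-f(\tau(X)))\I_A]=0$. Since $A$ is arbitrary, $(c)$ follows.
\end{proof}

\subsection{Default of self-consistency}\label{sec:default}

Define an $\R^d$-valued signed measure $\nu$ on the Borel sets of $[0,1]$ by
$\nu(B)=\E[R\,\I_{\{\hat t\in B\}}]$. For every bounded Borel function
$g:[0,1]\to\R^d$, we then have
\begin{equation}\label{eq:nu}
\E\big[\langle R,g(\hat t)\rangle\big]=\int_{[0,1]}\langle g(t),\nu(dt)\rangle.
\end{equation}
Self-consistency, in the form $\E[X\mid\hat t\,]=f(\hat t)$, means exactly that
$\nu=0$.

\begin{lem}\label{lem:default}
If $G(L)>0$, then $\nu\neq0$.
\end{lem}

\begin{proof}
Suppose that $\nu=0$. Fix a unit vector $e$ and an integer $n\geq2$, and set
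$\e=n^{-3/2}$. Let $I\subset[0,1]$ be an interval of length $1/n$, and pick
$z\in f(I)$. The curve $f+\e(z-f)$ passes through $z$ and has length at most $(1-\e)L$.
Inserting a round trip along the segment from $z$ to $z+\frac{\e L}{2}e$ turns it into
a curve of $\C_L$. The image of that curve contains all the values of
\[
Y=\begin{cases}
\hat X+\e(z-\hat X)&\text{if }\hat t\notin I,\\[2pt]
z+\frac{\e L}{2}\,e\,\I_{\{\langle R,e\rangle>0\}}&\text{if }\hat t\in I.
\end{cases}
\]

We evaluate the two sides of \eqref{eq:basic}. The difference $Y-\hat X$ is the sum of
$\frac{\e L}{2}\,e\,\I_{\{\hat t\in I,\,\langle R,e\rangle>0\}}$ and of a bounded Borel
function of $\hat t$. By \eqref{eq:nu}, the latter contributes nothing to the left-hand
side. As $f$ is $L$-Lipschitz, $\|Y-\hat X\|$ is at most $\e L$ if $\hat t\notin I$,
and at most $L/n+\e L/2\leq2L/n$ if $\hat t\in I$. Hence
\[
\e L\,\E\big[\langle R,e\rangle_+\I_{\{\hat t\in I\}}\big]
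\leq\e^2L^2+\frac{4L^2}{n^2}\,\P(\hat t\in I).
\]
Sum these inequalities over a partition of $[0,1]$ into $n$ intervals of length $1/n$,
and divide by $\e L$:
\[
\E\big[\langle R,e\rangle_+\big]\leq L\Big(n\e+\frac{4}{n^2\e}\Big)=\frac{5L}{\sqrt n}.
\]
Letting $n\to\infty$ shows that $\langle R,e\rangle\leq0$ a.s. Taking for $e$ the
coordinate vectors and their opposites, we obtain $R=0$ a.s., that is, $G(L)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

It is enough to treat the case where $f$ is $L$-Lipschitz. Indeed, the constant speed
parameterization of an optimal curve is optimal, is $L$-Lipschitz and has the same
length. Fix a projection index $\hat t$, with $\hat t<1$ in the closed case, and keep
the notation $\hat X$, $R$, $\nu$.

\subsubsection*{Identification of the derivative}

For $t\in[0,1)$, set
\[
N(t)=\nu((t,1])=\E\big[R\,\I_{\{\hat t>t\}}\big],\qquad u(t)=N(t)-c,
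\]
where $c=0$ in the open case and $c=\int_0^1N(t)\,dt$ in the closed case. These
functions are bounded and right-continuous, and have left limits on $(0,1]$. By Lemma
\ref{lem:first}$(b)$, $\nu([0,1])=0$, so that
\begin{equation}\label{eq:ends}
N(0)=-\nu(\{0\}),\qquad N(1-)=\nu(\{1\}).
\end{equation}
In the closed case, $\nu(\{1\})=0$ because $\hat t<1$.

Let $h\in\C_L$ be Lipschitz. Since
$h(\hat t)=h(0)+\int_0^1h'(t)\I_{\{\hat t>t\}}\,dt$ and $\E[R]=0$, Fubini's theorem
gives
\begin{equation}\label{eq:fubini}
\E\big[\langle R,h(\hat t)\rangle\big]=\langle N,h'\rangle_2=\langle u,h'\rangle_2.
\end{equation}
In the closed case, the last equality holds because $\int_0^1h'(t)\,dt=0$.

We claim that $\|u\|_2>0$. If not, $N$ equals $c$ on all of $[0,1)$, by
right-continuity. Moreover $c=0$: this is the definition in the open case, and follows
from $N(1-)=0$ in the closed case. Then $\nu$ vanishes on $[0,1]$ and on every interval
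$(t,1]$. So $\nu=0$, contrary to Lemma \ref{lem:default}.

We may thus define
\[
\lambda=\frac{\|u\|_2}{L}>0,\qquad v=\frac{u}{\lambda},\qquad h(t)=\int_0^tv(s)\,ds.
\]
The curve $h$ is Lipschitz, and $\len(h)\leq\|v\|_2=L$ by the Cauchy--Schwarz
inequality. In the closed case, $h(1)=h(0)$ by the choice of $c$. So $h\in\C_L$, and
Lemma \ref{lem:first}$(a)$ combined with \eqref{eq:fubini} yields
$\langle v,f'\rangle_2\geq\langle v,h'\rangle_2=L^2$. Since $\|f'\|_2\leq L$,
\[
\|f'-v\|_2^2=\|f'\|_2^2-2\langle v,f'\rangle_2+\|v\|_2^2\leq L^2-2L^2+L^2=0.
\]
Therefore
\begin{equation}\label{eq:derivative}
f(t)=f(0)+\int_0^tv(s)\,ds\quad\text{for all }t\in[0,1].
\end{equation}

\subsubsection*{Length and regularity}

The function $v$ is right-continuous with left limits. By \eqref{eq:derivative}, $f$
has the one-sided derivatives $f'_r(t)=v(t)$ on $[0,1)$ and $f'_\ell(t)=v(t-)$ on
$(0,1]$. As $f$ is $L$-Lipschitz, $\|v(t)\|\leq L$, and $\|v\|_2=L$ forces equality for
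almost every $t$. Taking limits from the right and from the left, we get equality for
all the values and all the left limits of $v$. This proves $(i)$, and also
$\len(f)=\int_0^1\|v(t)\|\,dt=L$.

\subsubsection*{The Euler--Lagrange equation}

Set $f''=-\nu/\lambda$. Then $f''([0,1])=0$ and, for $0\leq s\leq t<1$,
\[
f''((s,t])=\frac{N(t)-N(s)}{\lambda}=f'_r(t)-f'_r(s).
\]
In the open case $v=N/\lambda$, so \eqref{eq:ends} reads $f''(\{0\})=f'_r(0)$ and
$f''(\{1\})=-f'_\ell(1)$. In the closed case, $f''(\{1\})=0$. These conditions prescribe
the restriction of $f''$ to $(0,1)$, its mass at $1$ and its total mass, so they
determine it. This proves $(ii)$; in particular, $f''$ does not depend on $\hat t$.
Equation \eqref{eq:EL} is now \eqref{eq:nu} with $\nu=-\lambda f''$.

\subsubsection*{Uniqueness of the multiplier}

Taking $h=f$ in \eqref{eq:fubini} gives
\begin{equation}\label{eq:lambda}
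\E\big[\langle X-\hat X,\hat X\rangle\big]=\langle u,v\rangle_2=\lambda L^2.
\end{equation}
By Lemma \ref{lem:first}$(c)$, the left-hand side equals
$\E[\langle X-f(\tau(X)),f(\tau(X))\rangle]$ for every projection index, so it depends
only on $f$ and on the law of $X$. Hence $\lambda$ does not depend on $\hat t$, which
completes the proof of $(iii)$.

Finally, suppose that \eqref{eq:EL} holds with a number $\lambda'$ and some projection
index. With $g=f$, we obtain
\[
-\lambda'\int_{[0,1]}\langle f(t),f''(dt)\rangle=\lambda L^2
=-\lambda\int_{[0,1]}\langle f(t),f''(dt)\rangle.
\]
As $\lambda L^2\neq0$, it follows that $\lambda'=\lambda$. This is $(iv)$. \qed

\end{document}
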